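\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}
\newcommand{\nor}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\begin{document}

\title[The intersection number]{The intersection number of a finite group and its non-Frattini chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection number $\alpha(G)$ of a finite group $G$ is the least number of maximal subgroups of $G$ whose intersection is the Frattini subgroup. Burness, Garonzi and Lucchini asked whether $\alpha(G)$ can be bounded solely in terms of the number $\delta(G)$ of non-Frattini chief factors of $G$. We prove that $\alpha(G)\le\max\{3\delta(G),4\delta(G)-4\}$, and that this bound is attained for every value of $\delta(G)$.
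\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Groups are assumed to be finite, unless we say otherwise. Let $G$ be a group and let $\Phi(G)$ be its Frattini subgroup. The \textit{\textbf{intersection number}} $\alpha(G)$ is the least number of maximal subgroups of $G$ whose intersection is $\Phi(G)$, see~\cite{Archer,BGL1}. A chief factor $H/K$ of $G$ is \textit{\textbf{non-Frattini}} if $H/K\nleq\Phi(G/K)$. Fix a chief series of $G$, and write
\begin{description}
\item[$a(G)$] for the number of its abelian non-Frattini factors;
\item[$b(G)$] for the number of its non-abelian factors; and
\item[$\delta(G)$] for the number $a(G)+b(G)$ of all its non-Frattini factors.
\end{description}
These numbers do not depend on the series. Our main result bounds $\alpha(G)$ in terms of them.

\begin{theorem}\label{thrm:main}
For every group $G$, we have
$$\alpha(G)\le\max\{3\delta(G),\,4\delta(G)-4\}\qquad\text{and}\qquad \alpha(G)\le 3a(G)+4b(G).$$
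\end{theorem}

Theorem~\ref{thrm:main} solves the problem posed by Burness, Garonzi and Lucchini at the end of~\cite[Section~1]{BGL2}, namely whether $\alpha(G)$ is bounded by a function of $\delta(G)$ when $G$ is not solvable. They proved that $\alpha(G)\le4$ for almost simple groups and that $\alpha(G)\le 4\delta(G)$ for solvable groups. In the solvable case, the better bound $\alpha(G)\le3\delta(G)$ follows from a theorem of Kamornikov~\cite{Kam}, which states that $\Phi(G)$ is the intersection of three conjugates of a prefrattini subgroup. The earlier bounds for arbitrary groups depend on the number $n$ of simple direct factors of a non-abelian chief factor. The estimate in~\cite[Theorem~4]{BGL2} has summands of the form $\lfloor(3n-1)/2\rfloor$, and the proof of~\cite[Theorem~19]{L2} gives $\alpha(G)\le\alpha(G/N)+n+3$ when $N\cong S^n$ is non-abelian and is the only minimal normal subgroup of $G$.

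Let $m(G)$ be the largest cardinality of an irredundant generating set of $G$, and let $\lambda(G)$ be the length of a chief series of $G$. Theorem~\ref{thrm:main} and its proof have the following consequence.

\begin{corollary}\label{cor}
For every group $G$, we have $\alpha(G)\le 3m(G)-2b(G)$ and $\alpha(G)\le\lambda(G)+2b(G)$.
\end{corollary}

The first inequality contrasts with the examples in~\cite{DL}, which have $m(G)=3$ and arbitrarily large irredundant families of maximal subgroups. The second extends to all groups the bound $\alpha(G)\le\lambda(G)$, proved for solvable groups in~\cite[Theorem~3]{BGL2}.

The first bound in Theorem~\ref{thrm:main} is the exact extremal function.

\begin{theorem}\label{thrm:sharp}\leavevmode
\begin{enumerate}
\item\label{sharp1} For every $d\ge1$, there is a group $G$ with $\delta(G)=b(G)=d$ and $\alpha(G)=\max\{3d,4d-4\}$.
\item\label{sharp2} For every $t\ge2$, there is a solvable group $G$ with $\delta(G)\le t+4$ and $\alpha(G)\ge 3t$.
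\end{enumerate}
\end{theorem}

In particular, neither coefficient in $3a(G)+4b(G)$ can be lowered, even if the other is raised. Since $m(G)=\delta(G)$ for solvable groups~\cite{L1}, the coefficient of $m(G)$ in Corollary~\ref{cor} is optimal too. The examples with $\alpha(G)=4\delta(G)-4$ are built from $\mathrm{PSU}_4(2).2$, the only almost simple group with intersection number $4$.

Section~\ref{sec:prelim} contains our notation and the facts we need on colourings of permutation domains and on almost simple groups. Theorem~\ref{thrm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:proofs}, and the groups of Theorem~\ref{thrm:sharp} are constructed in Section~\ref{sec:sharp}. Several of the results that we quote depend on the Classification of Finite Simple Groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
Lists of maximal subgroups may contain repetitions. The intersection of the empty list is the whole group, so that $\alpha(1)=0$. If $R\unlhd G$ and $R\le\Phi(G)$, then $\alpha$, $a$, $b$ and $\delta$ take the same values on $G$ and on $G/R$.

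We call a group \textit{\textbf{restricted}} if it has no composition factor isomorphic to $\Alt(r)$ with $r\ge7$. The class of restricted groups is closed under normal subgroups, quotients and extensions.

A group is \textit{\textbf{monolithic}} if it has a unique minimal normal subgroup. Let $L$ be monolithic with non-abelian socle $N=S_1\times\cdots\times S_n$, where each $S_i$ is isomorphic to the simple group $S$. The group $H$ of automorphisms of $S_1$ induced by $\nor L{S_1}$ is almost simple with socle $S$. We use the standard embedding
\begin{equation}\label{eq:embedding}
N=S^n\le L\le H\Wr\Sym(n).
\end{equation}
If $H$ acts faithfully and primitively on $\Delta$, then $L$ is primitive in the product action on $\Delta^n$, see~\cite[Proposition~1.1.44]{BE}. In other words, the stabilizer in $L$ of any point of $\Delta^n$ is a maximal subgroup. Recall also that, if $N$ is a non-abelian minimal normal subgroup of a group $G$, then $G/\cent GN$ is monolithic with socle $N\cent GN/\cent GN\cong N$.

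\subsection{Distinguishing colourings}\label{sec:colour}
Let $K$ be a group acting on a set $\Omega$. A colouring of $\Omega$ is \textit{\textbf{distinguishing}} for $K$ if every element of $K$ that preserves each colour class acts trivially on $\Omega$. We write $D(K,\Omega)$ for the least number of colours in such a colouring. For $\Sym(r)$ and $\Alt(r)$ in their natural actions, with $r\ge3$, this number is $r$ and $r-1$ respectively. The next result is due to Seress~\cite{Seress97} and Dolfi~\cite{Dolfi} for primitive groups; for the form stated here see~\cite[Corollary~4]{DHM}.

\begin{lemma}\label{l:qp}
Let $K\le\Sym(\Omega)$ be a transitive group all of whose non-identity normal subgroups are transitive. If $\Alt(\Omega)\nleq K$, then $D(K,\Omega)\le4$.
\end{lemma}

The following lemma is a variation on results in~\cite{Dolfi,HP,Seress96}. We include a proof because we need a hypothesis on composition factors, rather than on sections.

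\begin{lemma}\label{l:colour}
Let $K$ be a group acting on $\Omega$. If $K$ is nilpotent, then $D(K,\Omega)\le3$. If $K$ is restricted, then $D(K,\Omega)\le7$.
\end{lemma}
\begin{proof}
Set $c:=3$ in the first case and $c:=7$ in the second. A nilpotent primitive group is regular of prime order. From this and from Lemma~\ref{l:qp}, every primitive group in the class under consideration has a distinguishing colouring with at most $c-1$ colours.

Let $\zeta\in\mathbb{C}$ be a primitive $c$th root of unity, and define the weight of a colouring $f:\Omega\to\mathbb{Z}/c\mathbb{Z}$ to be $w(f):=\sum_{\omega\in\Omega}\zeta^{f(\omega)}$. We show by induction on $|\Omega|$ that $K$ has a distinguishing colouring of non-zero weight. This is clear when $|\Omega|=1$.

Suppose that $\Omega$ is the disjoint union of two non-empty $K$-invariant sets, and let $f_1$ and $f_2$ be the colourings of these sets given by induction. One of $w(f_1)+w(f_2)$ and $w(f_1)+\zeta w(f_2)$ is non-zero, so we may combine $f_1$ with either $f_2$ or $f_2+1$.

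Suppose now that $K$ is transitive. Choose a system of blocks $\Omega_1,\ldots,\Omega_k$, with $k\ge2$, on which $K$ acts primitively, and let $K_0$ be the kernel of this action. Let $\varepsilon:\{1,\ldots,k\}\to\{0,\ldots,c-2\}$ be distinguishing for $K/K_0$. By induction, there is a colouring $f_1$ of $\Omega_1$ of non-zero weight which is distinguishing for $K_0$. Choose $g_i\in K$ with $\Omega_1^{g_i}=\Omega_i$, and put
$$f(\omega^{g_i}):=f_1(\omega)+\varepsilon(i)\qquad(\omega\in\Omega_1,\ 1\le i\le k).$$
The restriction of $f$ to $\Omega_i$ has weight $\zeta^{\varepsilon(i)}w(f_1)$. Hence an element of $K$ preserving $f$ also preserves $\varepsilon$, and so lies in $K_0$. As $K_0\unlhd K$, the restriction of $f$ to each $\Omega_i$ is distinguishing for $K_0$. Thus $f$ is distinguishing for $K$. Finally, $w(f)=w(f_1)\sum_i\zeta^{\varepsilon(i)}\ne0$, because $c$ is prime and hence $1,\zeta,\ldots,\zeta^{c-2}$ are linearly independent over $\mathbb{Q}$.
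\end{proof}

The natural action of $\Alt(r)$ needs many colours. Our next lemma shows that this cannot happen for a proper Frattini extension.

\begin{lemma}\label{l:frattini}
Let $X$ be a group such that $\Phi(X)\ne1$ and $X/\Phi(X)$ is non-abelian simple. Let $B_0\unlhd B\le X$, where $B/B_0$ is solvable and $B_0$ is core-free in $X$, and let $\Omega$ be the set of right cosets of $B$ in $X$. Then $D(X,\Omega)\le7$.
\end{lemma}
\begin{proof}
Set $F:=\Phi(X)$. As $X$ is not solvable, we have $B\ne X$ and hence $BF\ne X$. Therefore the $F$-orbits $\Omega_1,\ldots,\Omega_r$ on $\Omega$ satisfy $r\ge2$, and $X/F$ permutes them transitively and faithfully. The numbers $k:=|\Omega_i|$ and $u:=D(F,\Omega_i)$ do not depend on $i$, and $1\le u\le3$ by Lemma~\ref{l:colour}.

Suppose that $X/F$ has a distinguishing colouring $\varepsilon:\{1,\ldots,r\}\to\{1,\ldots,7\}$. Choose distinct $u$-subsets $C_1,\ldots,C_7$ of a set of seven colours. Give $\Omega_i$ a colouring which is distinguishing for $F$ and uses exactly the colours in $C_{\varepsilon(i)}$. The resulting colouring of $\Omega$ is distinguishing for $X$. So, by Lemma~\ref{l:qp}, we may assume that $X/F$ induces $\Alt(r)$ on $\{1,\ldots,r\}$ and that $r\ge9$.

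Suppose that $k\ge r-1$. Take a colouring of $\Omega$ with three colours which is distinguishing for $F$, and mark exactly $i-1$ points of $\Omega_i$, for each $i$. Colours and marks together give a colouring with at most six colours, and this is distinguishing for $X$.

We now assume that $k\le r-2$ and derive a contradiction. The group $X$ acts faithfully on the set $\Gamma$ of right cosets of $B_0$. Let $\Gamma_i:=\{B_0x\mid Bx\in\Omega_i\}$, let $X_i$ be the setwise stabilizer of $\Omega_i$, and let $Y_i$ be the last term of the derived series of $X_i$. The only non-abelian composition factor of $X_i$ is $\Alt(r-1)$, whose order exceeds $k!$. Hence $X_i$ induces a solvable group on $\Omega_i$, and $Y_i\le B^x$ whenever $Bx\in\Omega_i$. As $Y_i$ is perfect and $B/B_0$ is solvable, we get $Y_i\le B_0^x$. Thus $Y_i$ fixes $\Gamma_i$ pointwise.

For $J\subseteq\{1,\ldots,r\}$ with $|J|\ge5$, let $Y(J)$ be the last term of the derived series of the preimage of $\Alt(J)$ in $X$. Then $Y(J)$ maps onto $\Alt(J)$. Moreover, for $i\notin J$, we have $Y(J)\le Y_i$ and so $Y(J)$ fixes $\Gamma_i$ pointwise. Choose
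$$g\in Y(\{1,3,4,5,6\})\ \text{ with }\ \Gamma_1^g=\Gamma_3,\qquad h\in Y(\{1,2,7,8,9\})\ \text{ with }\ \Gamma_1^h=\Gamma_2.$$
The two index sets meet only in $1$, and a direct calculation shows that $\tau:=g^{-1}h^{-1}gh$ acts on $\Gamma$ as
$$\prod_{\gamma\in\Gamma_1}(\gamma,\gamma^h,\gamma^g).$$
For $3\le j\le r$, choose $g_j\in Y(\{3,\ldots,r\})$ with $\Gamma_3^{g_j}=\Gamma_j$. Identify $\Gamma_1\times\{1,\ldots,r\}$ with $\Gamma$ through $(\gamma,1)\mapsto\gamma$, $(\gamma,2)\mapsto\gamma^h$ and $(\gamma,j)\mapsto\gamma^{gg_j}$. Since $g_j$ fixes $\Gamma_1\cup\Gamma_2$ pointwise, $\tau^{g_j}$ acts trivially on the first coordinate and as $(1,2,j)$ on the second. Therefore $\langle\tau^{g_3},\ldots,\tau^{g_r}\rangle$ is isomorphic to $\Alt(r)$ and is a complement to $F$ in $X$. This is impossible, because $F=\Phi(X)\ne1$.
\end{proof}

\subsection{Basic results on almost simple groups}
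We start by quoting~\cite[Theorem~1]{BGL2}.

\begin{lemma}\label{l:BGL}
Let $H$ be an almost simple group with socle $S$. Then $\alpha(H)\le4$, with equality if and only if $H\cong\mathrm{PSU}_4(2).2$. Moreover, unless $H\cong\Sym(6)$ or $S\cong\mathrm{PSU}_4(2)$, some three conjugates of a core-free maximal subgroup of $H$ intersect trivially.
\end{lemma}

\begin{lemma}\label{l:seven}
Let $H$ be an almost simple group with socle $S$.
\begin{enumerate}
\item\label{seven1} There are core-free maximal subgroups $M_1,M_2,M_3$ of $H$ with $S\cap M_1\cap M_2\cap M_3=1$.
\item\label{seven2} There are faithful primitive $H$-sets $\Delta_1,\ldots,\Delta_4$ such that $H$ has at least seven regular orbits on $\Delta_1\times\cdots\times\Delta_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $M_1,M_2,M_3$ have been found, we let $\Delta_1,\Delta_2,\Delta_3$ be their coset spaces. For~\eqref{seven2}, it then suffices to find $\Delta_4$ on which $K:=M_1\cap M_2\cap M_3$ has at least seven regular orbits.

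Suppose that $H\not\cong\mathrm{PSU}_4(2).2$. Then we can arrange that $K=1$. For $H=\Sym(6)$, take the stabilizers of the point $1$ and of the partitions $12|34|56$ and $23|45|61$. In all other cases, use Lemma~\ref{l:BGL}. Now any faithful primitive action of degree at least $7$ serves as $\Delta_4$. Such an action exists: the almost simple primitive groups of degree at most $6$ are isomorphic to $\Alt(5)$, $\Sym(5)$, $\Alt(6)$ or $\Sym(6)$, and each of these also acts primitively on $10$ points.

Suppose that $H\cong\mathrm{PSU}_4(2).2\cong\mathrm{PGSp}_4(3)$. By~\cite{Atlas}, every maximal subgroup of $S$ has the form $M\cap S$, with $M$ a core-free maximal subgroup of $H$. Since $\alpha(S)\le3$, part~\eqref{seven1} follows, and $|K|\le2$. Let $\Delta_4$ be the set of the $40$ one-dimensional subspaces of $\mathbb{F}_3^4$. By considering eigenspaces, we see that a non-identity element of $H$ fixes at most $13+1$ of them. Hence $K$ has at least $13$ regular orbits on $\Delta_4$.
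\end{proof}

\begin{lemma}\label{l:alt}
Let $H\in\{\Alt(r),\Sym(r)\}$ with $r\ge7$. Then $H$ has core-free maximal subgroups $M_1$ and $M_2$ such that $M_1\cap M_2$ is restricted and $H=(M_1\cap M_2)\Alt(r)$.
\end{lemma}
\begin{proof}
If $r=8$, let $M_1=M_2$ be the stabilizer of a $2$-subset.

If $r$ is prime, let $M_1=M_2$ be a maximal subgroup containing the normalizer in $H$ of a Sylow $r$-subgroup. The Frattini argument gives $H=M_1\Alt(r)$, so $M_1$ is a transitive group of prime degree not containing $\Alt(r)$. Such a group is solvable, or it is almost simple with socle $\mathrm{PSL}_2(11)$, $\mathrm{M}_{11}$, $\mathrm{M}_{23}$ or $\mathrm{PSL}_d(q)$ with $d$ prime, see~\cite[Section~3.5]{DM}. Hence $M_1$ is restricted.

Finally, let $r\ge9$ be composite, and write $r=pk$ with $p$ the least prime divisor of $r$. The stabilizer in $H$ of a partition into $k$ parts of size $p$ is a core-free maximal subgroup~\cite{LPS87}. Let $Z_k$ denote the permutation matrix of a $k$-cycle, and define the $k\times k$ matrix
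$$C=(c_{ij}):=\begin{cases}
(2)\oplus(I+Z_{k-1})&\text{if }p=2,\\
2I+Z_k&\text{if }p=3,\\
3I+2Z_k+\sum_{i=2}^{p-4}Z_k^i&\text{if }p\ge5.
\end{cases}$$
All row and column sums of $C$ equal $p$. So there are partitions $\{P_1,\ldots,P_k\}$ and $\{P_1',\ldots,P_k'\}$ into parts of size $p$ with $|P_i\cap P_j'|=c_{ij}$. Their common stabilizer in $\Sym(r)$ is an extension of $\prod_{i,j}\Sym(c_{ij})$ by the group of pairs of row and column permutations preserving $C$. The latter group is dihedral when $p=2$ and cyclic otherwise. As the largest entry of $C$ is $2$ or $3$, the common stabilizer is solvable and contains a transposition. Take $M_1$ and $M_2$ to be the stabilizers in $H$ of the two partitions.
\end{proof}

\section{Proofs of Theorem~\ref{thrm:main} and Corollary~\ref{cor}}\label{sec:proofs}

\subsection{Technical lemmas}
We first pass from almost simple groups to monolithic groups. The link between colourings and bases for product actions, used in part~\eqref{mono2} below, goes back to Seress~\cite{Seress96} and to Bailey and Cameron~\cite[Theorem~2.13]{BC}.

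\begin{lemma}\label{l:mono}
Let $L$ be a monolithic group with non-abelian socle $N=S_1\times\cdots\times S_n$, and let $\Omega:=\{S_1,\ldots,S_n\}$.
\begin{enumerate}
\item\label{mono1} There are three maximal subgroups of $L$ whose intersection meets $N$ trivially.
\item\label{mono2} If $K\le L$ and $D(K,\Omega)\le7$, then there are four maximal subgroups of $L$ whose intersection meets $K$ trivially.
\item\label{mono3} If $N$ is not restricted, then there are two maximal subgroups of $L$ whose intersection $U$ is such that $L=UN$ and $U\cap N$ is restricted.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the embedding~\eqref{eq:embedding}. For~\eqref{mono1}, take the subgroups $L\cap(M_j\Wr\Sym(n))$, with $M_1,M_2,M_3$ as in Lemma~\ref{l:seven}\eqref{seven1}. For~\eqref{mono3}, do the same with the subgroups $M_1,M_2$ of Lemma~\ref{l:alt}. Then $U\cap N=(S\cap M_1\cap M_2)^n$ is restricted. Moreover, $(M_1\cap M_2)\Wr\Sym(n)$ supplements $N$ in $H\Wr\Sym(n)$, so the modular law gives $L=UN$.

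For~\eqref{mono2}, let $\mathcal{O}_1,\ldots,\mathcal{O}_7$ be distinct regular $H$-orbits on $\Delta_1\times\cdots\times\Delta_4$, as in Lemma~\ref{l:seven}\eqref{seven2}. Let $f:\{1,\ldots,n\}\to\{1,\ldots,7\}$ be distinguishing for $K$. For each $i$, choose $x_i=(x_{i1},\ldots,x_{i4})\in\mathcal{O}_{f(i)}$, and put
$$\omega_j:=(x_{1j},\ldots,x_{nj})\in\Delta_j^n\qquad(1\le j\le4).$$
The stabilizers of $\omega_1,\ldots,\omega_4$ are maximal subgroups of $L$. If $(h_1,\ldots,h_n)\pi\in K$ fixes these four points, then $x_i^{h_i}=x_{i\pi}$ for all $i$. Hence $f(i\pi)=f(i)$ for all $i$, and so $\pi=1$. Now $h_i$ fixes $x_i$, and so $h_i=1$.
\end{proof}

The next lemma is the inductive step. Its abelian case is the counterpart, for a single chief factor, of Kamornikov's theorem~\cite{Kam}. In the non-abelian case we exploit, as in the proof of~\cite[Theorem~19]{L2}, the fact that only a nilpotent group of permutations of the simple factors is left to deal with.

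\begin{lemma}\label{l:step}
Let $G$ be a group with $\Phi(G)=1$, and let $N$ be a minimal normal subgroup of $G$. Write $\Phi(G/N)=E/N$, and let $e$ be the number of factors between $N$ and $E$ in a chief series of $G$ passing through $N$ and $E$.
\begin{enumerate}
\item\label{step1} If $N$ is abelian, then $\alpha(G)\le\alpha(G/N)+\min\{e+1,3\}$.
\item\label{step2} If $N$ is non-abelian, then $\alpha(G)\le\alpha(G/N)+\min\{e+3,4\}$. Moreover, if $e>0$, then $L:=G/\cent GN$ satisfies $\Phi(L/\soc L)\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $E$ is an intersection of $\alpha(G/N)$ maximal subgroups. So it suffices to find the stated number of further maximal subgroups whose intersection meets $E$ trivially.

\smallskip
\noindent\textsc{The subgroup $N$ is abelian.} Let $p$ be the prime dividing $|N|$, and let $M$ be a maximal subgroup not containing $N$. Then $G=N\rtimes M$ and $P:=E\cap M=\Phi(M)$. The subgroup $\cent PN$ is normal in $G$ and lies in $\Phi(M)$. Hence it lies in $\Phi(G)=1$, see~\cite[A.9.2]{DH}. The Sylow $p$-subgroup of the nilpotent group $P$ is normal in $M$, so it centralizes the irreducible module $N$ and is therefore trivial. Thus $P$ acts faithfully and coprimely on $N$. Such an action admits $v,w\in N$ with $\cent Pv\cap\cent Pw=1$; this is due to Wolf~\cite{Wolf} for supersolvable groups, see also~\cite[Theorem~1.1]{HP}. As $M\cap M^v=\cent Mv$, we obtain $E\cap M\cap M^v\cap M^w=1$.

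If $e=0$, then already $E\cap M=1$. If $e=1$, then $P$ is abelian. Write $N$ as a direct sum of irreducible $P$-modules, and choose $v$ with all its components non-zero. Then $\cent Pv=1$, so $E\cap M\cap M^v=1$.

\smallskip
\noindent\textsc{The subgroup $N$ is non-abelian.} Set $C:=\cent GN$. We claim that $E\cap C=1$. This normal subgroup embeds in $E/N$ and so is nilpotent. Suppose that a maximal subgroup $M$ does not contain it, and let $R$ be the core of $M$. The primitive group $G/R$ then has a non-identity nilpotent normal subgroup, so its socle is abelian. This forces $N\le R$, and hence $E\le M$, a contradiction. Thus $E\cap C\le\Phi(G)=1$.

By the claim, it is enough to find maximal subgroups of $L$ whose intersection meets $EC/C$ trivially. If $e=0$, three suffice by Lemma~\ref{l:mono}\eqref{mono1}. In general, $E$ induces a nilpotent group on the set of simple factors of $N$, so four suffice by Lemmas~\ref{l:colour} and~\ref{l:mono}\eqref{mono2}. Finally, $E\cap NC=N(E\cap C)=N$, and hence $E/N\cong EC/NC\le\Phi(G/NC)$. This proves the last assertion.
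\end{proof}

\begin{lemma}\label{l:quotient}
If $R$ is a normal subgroup of a group $G$, then $\alpha(G)-4\delta(G)\le\alpha(G/R)-4\delta(G/R)$.
\end{lemma}
\begin{proof}
By induction, we may assume that $R$ is a minimal normal subgroup. If $R\le\Phi(G)$, then equality holds. Otherwise, $R\Phi(G)/\Phi(G)$ is a minimal normal subgroup of $G/\Phi(G)$. Since $R\Phi(G)/R\le\Phi(G/R)$, Lemma~\ref{l:step} gives
$$\alpha(G)\le\alpha(G/R\Phi(G))+4=\alpha(G/R)+4.$$
As $\delta(G)=\delta(G/R)+1$, the result follows.
\end{proof}

Lemma~\ref{l:quotient} already shows that $\alpha(G)\le4\delta(G)$. To reach the exact bound, we show that the presence of a step costing four maximal subgroups allows us to save four overall.

\begin{lemma}\label{l:restricted}
Every group $X$ has a restricted subgroup which is an intersection of at most $2b(X)$ maximal subgroups.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the case $X=1$ being clear. Let $N$ be a minimal normal subgroup of $X$, and let $K/N$ be a restricted subgroup which is an intersection of at most $2b(X/N)$ maximal subgroups of $X/N$. If $N$ is restricted, then so is $K$. Otherwise, $b(X)=b(X/N)+1$. Apply Lemma~\ref{l:mono}\eqref{mono3} to $X/\cent XN$ and take preimages. We obtain an intersection $U$ of two maximal subgroups of $X$ such that $X=UN$ and $U\cap N$ is restricted. Then $(K\cap U)N=K$, so $K\cap U$ is an extension of $U\cap N$ by $K/N$. Hence $K\cap U$ is restricted.
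\end{proof}

\begin{lemma}\label{l:saving}
Let $L$ be a monolithic group with non-abelian socle $N$. If $\Phi(L/N)\ne1$, then $\alpha(L)\le4\delta(L)-4$.
\end{lemma}
\begin{proof}
Set $X:=L/N$ and $d:=\delta(X)=\delta(L)-1$. As $X\ne1$, we have $d\ge1$, and we must prove that $\alpha(L)\le4d$. Let $\Omega=\{S_1,\ldots,S_n\}$ be the set of simple factors of $N$, and let $K/N$ be the subgroup of $X$ given by Lemma~\ref{l:restricted}. Since $N$ acts trivially on $\Omega$, Lemma~\ref{l:colour} yields $D(K,\Omega)\le7$. From Lemma~\ref{l:mono}\eqref{mono2}, we deduce
$$\alpha(L)\le2b(X)+4.$$
The right-hand side is at most $4d$, unless $d=b(X)=1$.

Suppose that $d=b(X)=1$. The top factor and the bottom factor of a chief series of $X/\Phi(X)$ are both non-Frattini, so they coincide and $X/\Phi(X)$ is non-abelian simple. Set $B:=\nor L{S_1}/N$ and $B_0:=N\cent L{S_1}/N$. The group $B/B_0$ embeds in $\Out(S_1)$ and hence is solvable. An element of $L$ which induces an inner automorphism on every $S_i$ lies in $N\cent LN=N$, so $B_0$ is core-free in $X$. Lemma~\ref{l:frattini} now gives $D(L,\Omega)\le7$, and Lemma~\ref{l:mono}\eqref{mono2} gives $\alpha(L)\le4$.
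\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
We prove both inequalities by induction on $|G|$. We may assume that $G\ne1$ and $\Phi(G)=1$. Let $N$ be a minimal normal subgroup of $G$, and observe that $N$ is non-Frattini. The inequality $\alpha(G)\le3a(G)+4b(G)$ follows at once from Lemma~\ref{l:step}.

If $\alpha(G)\le\alpha(G/N)+3$, then induction gives
$$\alpha(G)\le\max\{3(\delta(G)-1),\,4(\delta(G)-1)-4\}+3\le\max\{3\delta(G),\,4\delta(G)-4\}.$$
Otherwise, Lemma~\ref{l:step} shows that $N$ is non-abelian and that $L:=G/\cent GN$ satisfies $\Phi(L/\soc L)\ne1$. By Lemmas~\ref{l:quotient} and~\ref{l:saving},
\[\alpha(G)-4\delta(G)\le\alpha(L)-4\delta(L)\le-4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Lucchini and Spiga~\cite[Theorem~1.3]{LS} proved that $m(G)\ge\delta(G)+b(G)$, that is, $m(G)\ge a(G)+2b(G)$. Hence $\alpha(G)\le3a(G)+4b(G)\le3m(G)-2b(G)$.

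For the second inequality we use induction, and we may assume that $G\ne1$ and $\Phi(G)=1$. In the notation of Lemma~\ref{l:step}, we have $\alpha(G/N)=\alpha(G/E)$ and $\lambda(G)=\lambda(G/E)+e+1$. In both cases of that lemma,
\[\alpha(G)\le\alpha(G/E)+e+1+2(b(G)-b(G/E))\le\lambda(G)+2b(G).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thrm:sharp}}\label{sec:sharp}

Our two main constructions follow the same plan. We take a group $Q$ with $\delta(Q)$ bounded, whose Frattini subgroup contains a direct product of $t$ normal subgroups of $Q$. We then let $Q$ act on $t$ groups in such a way that the $i$th of these normal subgroups acts non-trivially on the $i$th group only.

\begin{lemma}\label{l:cover}
For every $t\ge1$, there is a group $Q$ such that $\Phi(Q)$ is a $2$-group, $Q/\Phi(Q)\cong\Alt(5)$, and $\Phi(Q)$ contains a direct product $U_1\times\cdots\times U_t$ of minimal normal subgroups of $Q$.
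\end{lemma}
\begin{proof}
Let $A$ be the universal Frattini cover of $\Alt(5)$, see~\cite{CKK} and~\cite[Chapter~22]{FJ}. This is a finitely generated projective profinite group with $A/\Phi(A)\cong\Alt(5)$. In particular, its Sylow $2$-subgroups are free pro-$2$ groups. They map onto $C_2\times C_2$, so they have rank at least $2$. Write the pronilpotent group $\Phi(A)$ as $F\times O$, where $F$ is its Sylow $2$-subgroup. Then $F$ is finitely generated and has index $4$ in a Sylow $2$-subgroup of $A$. Hence $F$ is a free pro-$2$ group of finite rank at least $2$.

Let $F_1:=F$, and let $F_{k+1}$ be the closure of $F_k^2[F_k,F]$. Then $F_k/F_{k+1}$ is a finite $\mathbb{F}_2\Alt(5)$-module, and its dimension tends to infinity with $k$, by Witt's formula. Choose $k$ so that this dimension is at least $60t$. A module whose socle has length $\ell$ embeds in a free module of rank $\ell$, so the socle of $F_k/F_{k+1}$ has length at least $t$. Thus $Q:=A/(F_{k+1}\times O)$ has the required properties.
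\end{proof}

Fix $t\ge1$, and let $Q,U_1,\ldots,U_t$ be as in Lemma~\ref{l:cover}. Let $S:=\mathrm{PSU}_4(2)$, and write $\Aut(S)=S\rtimes\langle s\rangle$ with $s$ an involution. For each $i$, consider the pairs $(B,\chi)$ where $U_1\times\cdots\times U_t\le B\le Q$ and where $\chi:B\to\langle s\rangle$ is a homomorphism which is non-trivial on $U_i$ and trivial on $U_j$ for $j\ne i$. Such pairs exist, because the $U_j$ are elementary abelian $2$-groups. Choose one of them, $(B_i,\chi_i)$, with $|B_i|$ as large as possible. Let
$$N_i:=\{f:Q\to S\mid f(xy)=f(x)^{\chi_i(y)}\text{ for all }x\in Q,\ y\in B_i\}$$
be the base group of the corresponding twisted wreath product, with $Q$ acting by $f^q(x):=f(qx)$. Thus $N_i$ is a direct product of $|Q:B_i|$ copies of $S$, which $Q$ permutes transitively. The subgroup $B_i$ is the normalizer in $Q$ of one of these copies, and acts on it through $\chi_i$. Define
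$$N:=N_1\times\cdots\times N_t,\qquad G_t:=N\rtimes Q,\qquad E_i:=N_iU_i.$$
Each $N_i$ is a minimal normal subgroup of $G_t$, and so
\begin{equation}\label{eq:delta}
\delta(G_t)=b(G_t)=t+1.
\end{equation}
As $U_i\unlhd Q$, the group $U_i$ normalizes every simple factor of $N_i$ and centralizes $N_j$ for $j\ne i$. Hence $E_i\unlhd G_t$. The elements of $U_i$ that induce inner automorphisms on $N_i$ form a normal subgroup of $Q$ properly contained in $U_i$, which must be trivial. Therefore $\cent{E_i}{N_i}=1$. Since $\Phi(G_t)$ centralizes $N_i$, we obtain
\begin{equation}\label{eq:EiPhi}
E_i\cap\Phi(G_t)=1.
\end{equation}

\begin{lemma}\label{l:maximals}
Let $M$ be a maximal subgroup of $G:=G_t$ not containing $N_i=S_1\times\cdots\times S_n$. Then $E_j\le M$ for all $j\ne i$. Moreover, $M=\nor G{R_1\times\cdots\times R_n}$ for some subgroups $R_k\le S_k$ such that $\nor{\Aut(S_k)}{R_k}$ is a maximal subgroup of $\Aut(S_k)$.
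\end{lemma}
\begin{proof}
Let bars denote images modulo the core of $M$. Then $\bar G$ is primitive and $\bar N_i$ is a minimal normal subgroup of $\bar G$. Suppose that $\bar G$ has a second minimal normal subgroup. It is isomorphic to $N_i$, and its centralizer is $\bar N_i$. As $S$ is not a section of $Q$, it equals $\bar N_j$ for some $j\ne i$. Then $\bar U_i\le\cent{\bar G}{\bar N_j}=\bar N_i$, so $U_i$ induces inner automorphisms on $N_i$, a contradiction. Thus $\bar G$ is monolithic, and the core of $M$ is $\cent G{N_i}$. In particular, $E_j\le M$ for $j\ne i$, and $\bar G/\bar N_i$ is a quotient of $Q$.

Let $R_k$ be the projection of $M\cap N_i$ to $S_k$. As $G=MN_i$, the subgroups $R_k$ are permuted transitively by $M$. If they are trivial, then $\bar G$ has a regular non-abelian socle. By the O'Nan--Scott theorem~\cite{LPS88}, $\bar G$ is then of twisted wreath type and $S$ is a section of $\bar G/\bar N_i$, which is false.

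Suppose that $R_k=S_k$ for all $k$. Then $M\cap N_i$ is a direct product of full diagonal subgroups. Their supports form a $G$-invariant partition of $\{1,\ldots,n\}$ into parts of size at least $2$. Number the factors so that $B_i=\nor Q{S_1}$. Let $J$ be the part containing $1$, and let $T\cong S$ be the diagonal subgroup with support $J$. The setwise stabilizers of $J$ satisfy $G_J=M_JN_i$ and $Q_J>B_i$. The action of $M_J$ on $T$ gives a homomorphism $M_J\to\Out(T)\cong\langle s\rangle$ which is trivial on $M\cap N_i$. Hence it extends to a homomorphism $\psi:G_J\to\langle s\rangle$ which is trivial on $N_i$. The projection $T\to S_1$ is an isomorphism commuting with the action of $\nor M{S_1}$. So an element of $\nor G{S_1}=\nor M{S_1}N_i$ lies in $\ker\psi$ exactly when it induces an inner automorphism on $S_1$. Consequently the restriction of $\psi$ to $Q_J$ extends $\chi_i$, contrary to the choice of $B_i$.

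Therefore $1<R_k<S_k$ for all $k$. The subgroup $R_1\times\cdots\times R_n$ is normalized by $M$ but not by $G$, so its normalizer is $M$. Fix $k$, and let $Y$ be a maximal subgroup of $\Aut(S_k)$ containing $\nor{\Aut(S_k)}{R_k}$. The group induced on $S_k$ by $\nor M{S_k}$ is contained in $Y$ and supplements $S_k$ in $\Aut(S_k)$. Hence $Y\cap S_k$ is a proper subgroup of $S_k$ which contains $R_k$ and is normalized by $\nor M{S_k}$. Its $M$-conjugates generate a proper non-identity subgroup of $N_i$, whose normalizer must be $M$. Thus $Y\cap S_k\le M$, and so $Y\cap S_k=R_k$. It follows that $Y=\nor{\Aut(S_k)}{R_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:sharp}\eqref{sharp1}$]
By Theorem~\ref{thrm:main}, only a lower bound on $\alpha(G)$ is needed.

Suppose that $d\le4$. The groups $\Alt(6)$, $\Alt(7)$, $\Alt(8)$ and $\Alt(11)$ have intersection number $3$, see~\cite{GL} and~\cite[Theorem~1]{BGL1}. Let $G$ be the direct product of $d$ of them. The factors are pairwise non-isomorphic, so each maximal subgroup of $G$ contains all but one of them. Hence $\alpha(G)=3d$.

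Suppose that $d\ge5$, and let $G:=G_t$ with $t:=d-1$. In view of~\eqref{eq:delta}, we must show that $\alpha(G)\ge4t$. A maximal subgroup containing $N$ contains $N\Phi(Q)$, and hence every $E_i$. Together with Lemma~\ref{l:maximals}, this shows that a maximal subgroup fails to contain $E_i$ for at most one $i$, and that it then fails to contain $N_i$. By~\eqref{eq:EiPhi}, it now suffices to prove that
$$E_i\cap M_1\cap M_2\cap M_3\ne1$$
whenever $M_1,M_2,M_3$ are maximal subgroups not containing $N_i$.

Write $M_j=\nor G{R_{j1}\times\cdots\times R_{jn}}$ as in Lemma~\ref{l:maximals}, and set
$$K_k:=\bigcap_{j=1}^3\nor{\Aut(S_k)}{R_{jk}}\qquad(1\le k\le n).$$
Since $\alpha(\Aut(S))=4$ by Lemma~\ref{l:BGL}, every $K_k$ is non-trivial. If $K_k\cap S_k\ne1$ for some $k$, then we are done, because this subgroup of $N_i$ lies in $M_1\cap M_2\cap M_3$. Otherwise, $\Aut(S_k)=K_kS_k$ for all $k$. Take $1\ne u\in U_i$. As $u$ normalizes every $S_k$, there is $x\in N_i$ such that $ux$ induces an element of $K_k$ on $S_k$, for every $k$. Then $ux$ is a non-identity element of $E_i\cap M_1\cap M_2\cap M_3$.
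\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:sharp}\eqref{sharp2}$]
Let $P$ be the group of monomial matrices in $\mathrm{GL}_2(3)$, which is dihedral of order $8$, and let $Z$ be its centre. Every vector of $\mathbb{F}_3^2$ is fixed by an involution of $P$. Let $n\ge2t^2$ be a power of $2$, let $\sigma$ be an $n$-cycle, and let $W:=P\Wr\langle\sigma\rangle$. The group $W$ acts faithfully and irreducibly on $V:=(\mathbb{F}_3^2)^n$, and
\begin{equation}\label{eq:stab}
|\cent{P^n}v|\ge2^n\qquad\text{for every }v\in V.
\end{equation}
Let $Q$ now be the subgroup of $W^t$ generated by the diagonal copy of $W$ and by $(\sigma,\sigma^2,\ldots,\sigma^t)$. Set
$$G:=(V_1\times\cdots\times V_t)\rtimes Q,$$
where $V_i$ is a copy of $V$ on which $Q$ acts through its $i$th coordinate. As $Q$ is a $2$-group generated by four elements, $G$ is solvable and $\delta(G)\le t+4$. Moreover, $Q$ is core-free and is an intersection of maximal subgroups, so $\Phi(G)=1$.

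Let $A_i$ be the intersection of $\Phi(Q)$ with the base group $P^n$ of the $i$th factor of $W^t$. Since $Q$ projects onto that factor, we may regard $A_i$ as a normal subgroup of $W$. We claim that
\begin{equation}\label{eq:index}
|P^n:A_i|<2^n.
\end{equation}
The element $g_j:=(\sigma^{1-j},\ldots,\sigma^{t-j})$ lies in $Q$, and its $j$th coordinate is trivial. Hence, for $x\in P^n$, the left-normed commutator of $(x,\ldots,x)$ with all the $g_j$, $j\ne i$, lies in $A_i$. Modulo $Z^n$, this commutator is the image of $x$ under the linear map $\prod_{j\ne i}(\sigma^{i-j}-1)$ of $(P/Z)^n\cong\mathbb{F}_2^{2n}$. The kernel of $\sigma^{i-j}-1$ has dimension $2\gcd(i-j,n)<2t$. Therefore $|P^n:A_iZ^n|<2^{2t^2}\le2^n$. In particular, $A_i\nleq Z^n$. Taking a commutator with an element of $P^n$ supported on one coordinate, and then conjugating by the powers of $\sigma$, we deduce that $Z^n\le A_i$. This proves~\eqref{eq:index}. By~\eqref{eq:stab} and~\eqref{eq:index}, we have $\cent{A_i}v\ne1$ for every $v\in V_i$.

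Put $E_i:=V_iA_i$. A maximal subgroup of $G$ containing $V_1\times\cdots\times V_t$ contains every $E_i$. The modules $V_i$ are pairwise non-isomorphic, because $A_i$ acts non-trivially on $V_i$ only. So, by Sylow's theorem, the other maximal subgroups are the groups
$$M_{i,v}:=\Big(\prod_{j\ne i}V_j\Big)Q^v\qquad(1\le i\le t,\ v\in V_i).$$
The subgroup $M_{i,v}$ contains $E_j$ for all $j\ne i$, and
$$E_i\cap M_{i,v}\cap M_{i,w}\ge\cent{A_i}{w-v}^v\ne1.$$
Hence a family of maximal subgroups with trivial intersection contains, for each $i$, at least three of the subgroups $M_{i,v}$. Thus $\alpha(G)\ge3t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Archer} K.~Archer, H.~Bautista Serrano, K.~Cook, L.-K.~Lauderdale, Y.~Perez and V.~Villalobos, On the intersection numbers of finite groups, arXiv:1907.02898.

\bibitem{BC} R.~F.~Bailey and P.~J.~Cameron, Base size, metric dimension and other invariants of groups and graphs, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 209--242.

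\bibitem{BE} A.~Ballester-Bolinches and L.~M.~Ezquerro, \textit{Classes of finite groups}, Springer, Dordrecht, 2006.

\bibitem{BGL1} T.~C.~Burness, M.~Garonzi and A.~Lucchini, On the minimal dimension of a finite simple group, \textit{J. Combin. Theory Ser. A} \textbf{171} (2020), 105175.

\bibitem{BGL2} T.~C.~Burness, M.~Garonzi and A.~Lucchini, Finite groups, minimal bases and the intersection number, \textit{Trans. London Math. Soc.} \textbf{9} (2022), 20--55; arXiv:2009.10137.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CKK} J.~Cossey, O.~H.~Kegel and L.~G.~Kov\'acs, Maximal Frattini extensions, \textit{Arch. Math.} \textbf{35} (1980), 210--217.

\bibitem{DL} E.~Detomi and A.~Lucchini, Maximal subgroups of finite soluble groups in general position, \textit{Ann. Mat. Pura Appl.} \textbf{195} (2016), 1177--1183.

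\bibitem{DHM} A.~Devillers, S.~Harper and L.~Morgan, The distinguishing number of quasiprimitive and semiprimitive groups, \textit{Arch. Math.} \textbf{113} (2019), 127--139.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \textit{Permutation groups}, Springer, New York, 1996.

\bibitem{DH} K.~Doerk and T.~Hawkes, \textit{Finite soluble groups}, de Gruyter, Berlin, 1992.

\bibitem{Dolfi} S.~Dolfi, Orbits of permutation groups on the power set, \textit{Arch. Math.} \textbf{75} (2000), 321--327.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, \textit{Field arithmetic}, third edition, Springer, Berlin, 2008.

\bibitem{GL} M.~Garonzi and A.~Lucchini, Maximal irredundant families of minimal size in the alternating group, \textit{Arch. Math.} \textbf{113} (2019), 119--126.

\bibitem{HP} Z.~Halasi and K.~Podoski, Every coprime linear group admits a base of size two, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 5857--5887.

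\bibitem{Kam} S.~F.~Kamornikov, Intersections of prefrattini subgroups in finite soluble groups, \textit{Int. J. Group Theory} \textbf{6} (2017), no.~2, 1--5.

\bibitem{LPS87} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, \textit{J. Algebra} \textbf{111} (1987), 365--383.

\bibitem{LPS88} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \textit{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{L1} A.~Lucchini, The largest size of a minimal generating set of a finite group, \textit{Arch. Math.} \textbf{101} (2013), 1--8.

\bibitem{L2} A.~Lucchini, Maximal intersections in finite groups, arXiv:2012.07018.

\bibitem{LS} A.~Lucchini and P.~Spiga, Independent sets of generators of prime power order, \textit{Expo. Math.} \textbf{40} (2022), 140--154.

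\bibitem{Seress96} \'A.~Seress, The minimal base size of primitive solvable permutation groups, \textit{J. London Math. Soc.} \textbf{53} (1996), 243--255.

\bibitem{Seress97} \'A.~Seress, Primitive groups with no regular orbits on the set of subsets, \textit{Bull. London Math. Soc.} \textbf{29} (1997), 697--704.

\bibitem{Wolf} T.~R.~Wolf, Large orbits of supersolvable linear groups, \textit{J. Algebra} \textbf{215} (1999), 235--247.

\end{thebibliography}

\end{document}
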